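\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{On twisted sums of isomorphically polyhedral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that every twisted sum of two separable isomorphically polyhedral Banach spaces is isomorphically polyhedral. We also find inside $C(\omega^\omega)$ an $\mathcal L_\infty$-space that is not isomorphic to a Lindenstrauss space.
\end{abstract}

\maketitle

\section{Isomorphically polyhedral spaces}

A norm on a real Banach space is \emph{polyhedral} when all the finite dimensional sections of its unit ball are polytopes, and a space having an equivalent norm of this kind is called \emph{isomorphically polyhedral}. The property passes to subspaces. The $3$-space problem for isomorphic polyhedrality, discussed by Castillo and Papini in \cite{cp1} (see \cite{talk} for a recent account), asks whether a space $X$ must be isomorphically polyhedral when both a subspace $Y$ and the quotient $X/Y$ are. The relevant earlier results are the following:

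\begin{enumerate}
\item By results of Fonf, the spaces $C(\alpha)$, for $\alpha$ an ordinal, and the isometric preduals of $\ell_1$ are isomorphically polyhedral (see \cite{cp1,cp2}).

\item Cabello S\'anchez, Castillo, Kalton and Yost \cite{ccky} obtained twisted sums of $C(\omega^\omega)$ and $c_0$ with strictly singular quotient map. These are $\mathcal L_\infty$-spaces not isomorphic to any Lindenstrauss space.

\item The main theorem of Castillo and Papini in \cite{cp2} is that one such twisted sum is isomorphically polyhedral, and embeds into an isomorphically polyhedral Lindenstrauss space. This answered a question of Fonf.

\item Castillo and Salguero-Alarc\'on \cite{cs} proved that $X$ is isomorphically polyhedral whenever $Y=C(\alpha)$, with $\alpha$ countable, and $X/Y$ is a separable isomorphically polyhedral space with the bounded approximation property. They also treat the case $Y=c_0(I)$, under an additional hypothesis on the norm of $X/Y$.
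\end{enumerate}

In this note we solve the $3$-space problem for separable spaces. The answer is yes, with no further assumption on the subspace or on the quotient (Theorem \ref{main}). Thus the polyhedrality obtained in (3) and (4) holds for every twisted sum of separable isomorphically polyhedral spaces. The embedding assertion in (3) can be sharpened as well: there is an example inside $C(\omega^\omega)$, and no smaller $C(K)$-space will do (Proposition \ref{example}). Our method depends on separability, and we leave the nonseparable problem open.

\section{Preliminaries}

A \emph{twisted sum} of $Y$ and $Z$ is the middle space of an exact sequence
\begin{equation}\label{sex}
\begin{CD}
0 @>>> Y @>>> X @>q>> Z @>>> 0
\end{CD}
\end{equation}
of Banach spaces and operators; that is, $Y$ is a subspace of $X$ and $X/Y$ is isomorphic to $Z$. Having separable dual and being an $\mathcal L_\infty$-space are $3$-space properties: they pass from $Y$ and $Z$ to $X$ \cite{castgonz}.

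By a \emph{Lindenstrauss space} we mean a Banach space whose dual is isometric to some $L_1(\mu)$. Such spaces have Pe\l czy\'nski's \emph{property $(V)$} \cite{jz2}: every operator on them that is not weakly compact acts as an isomorphism on some copy of $c_0$.

A set $B\subset B_{X^*}$ is a \emph{boundary} for the norm of $X$ if for each $x\in X$ there is $f\in B$ with $f(x)=\|x\|$. We need two results on separable Banach spaces.
\begin{itemize}
\item[(F)] (Fonf \cite{fonf1,fonf2}; see also \cite{hajek}.) A polyhedral norm on a separable space has a countable boundary. Conversely, a space with a countable boundary is isomorphically polyhedral. Separable isomorphically polyhedral spaces have separable dual and, if infinite dimensional, contain $c_0$.
\item[(DFH)] (Deville, Fonf and H\'ajek \cite{dfh}.) If $X$ is separable and isomorphically polyhedral, then for every equivalent norm $\|\cdot\|$ and every $\e>0$ there is a polyhedral norm $p$ with $\|\cdot\|\le p\le (1+\e)\|\cdot\|$.
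\end{itemize}

We also use the minimax theorem \cite{fan}: if $A$ is a compact convex set, $A'$ is a convex set, and $F:A\times A'\to\R$ is affine in each variable and continuous in the first, then $\min_A\sup_{A'}F=\sup_{A'}\min_A F$. Given a subspace $G\subset X$ and $f\in X^*$, we write $\|f\|_G=\sup\{f(v):v\in B_G\}$.

\section{Twisted sums of separable isomorphically polyhedral spaces}

\begin{teor}\label{main} Every twisted sum of two separable isomorphically polyhedral spaces is isomorphically polyhedral.
\end{teor}

The theorem rests on the following renorming result, in which polyhedrality plays no role.

\begin{prop}\label{key} Let $X$ be a Banach space with separable dual and let $D\subset X$ be a nonempty, closed, bounded, absolutely convex set. Then $X$ has an equivalent norm with a boundary formed by functionals that attain their supremum on $D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}] Consider an exact sequence (\ref{sex}) with $Y$ and $Z$ separable and isomorphically polyhedral. By (F), $X^*$ is separable and $Y$ has an equivalent norm $\|\cdot\|_0$ with a countable boundary $(y_i^*)_{i\ge1}$. Following Fonf, we attach weights to this boundary and set
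$$D=\{y\in Y: (1+2^{-i})|y_i^*(y)|\le 1 \text{ for all } i\},\qquad Y_m=\bigcap_{i\le m}\ker y_i^*\subset Y.$$
If $y\in D$ then $\|y\|_0<1$, so $(1+2^{-m})\|y\|_0<1$ for some $m$. Hence $y\pm u\in D$ for all sufficiently small $u\in Y_m$. It follows that a functional that attains its supremum on $D$ vanishes on some $Y_m$.

Endow $X$ with the norm $\|\cdot\|$ that Proposition \ref{key} provides for this $D$, and let $q_m:X\to X/Y_m$ be the quotient map. Every $x\in X$ is normed by a functional that vanishes on some $Y_m$, and for that $m$ one has $\|q_mx\|=\|x\|$.

The space $X/Y_m$ is isomorphic to the product of $Z$ and a finite dimensional space, so it is isomorphically polyhedral. By (DFH) and (F) it has a norm $p_m$, with a countable boundary $B_m$, such that
$$(1+2^{-m})\|\cdot\|\le p_m\le (1+2^{1-m})\|\cdot\|.$$
Then $p(x)=\sup_m p_m(q_mx)$ is an equivalent norm on $X$, and for $x\ne0$
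$$\limsup_m p_m(q_mx)\le\|x\|<p(x).$$
So the supremum is attained, and $\bigcup_m q_m^*(B_m)$ is a countable boundary for $p$. By (F), $X$ is isomorphically polyhedral.
\end{proof}

We turn to Proposition \ref{key}. As in the proof of (DFH), we cover subsets of $X^*$ by small pieces, on which the original constraints are imposed only through larger and larger finite dimensional subspaces of $X$. Here the process is repeated along a tree, with successive penalties in the spirit of the Borwein--Preiss variational principle \cite{bp}. The penalty that keeps $f$ close to a given functional also charges, at a much higher rate, the failure of $f$ to peak at a given point of $D$. The Lagrange multipliers of these penalties will yield a point of $D$ at which the limit functional peaks.

\begin{proof}[Proof of Proposition \ref{key}] Assume $D\subset B_X$ and write $|f|=\sup_D f$. This is a weak*-lower semicontinuous seminorm on $X^*$, and $|f|\le\|f\|$. Fix an increasing sequence $(E_n)$ of finite dimensional subspaces of $X$ with dense union, and a sequence $(\varphi_n,u_n)_n$ in $X^*\times D$ all of whose tails are norm dense in $X^*\times D$.

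Define $L_0=1$, $\e_1=1/20$ and, for $k\ge1$,
$$L_k=1+\sum_{j=1}^k4^{j+2}\e_j^{-2},\qquad \e_{k+1}=L_k^{-4}.$$
Since $L_k\ge 4^{k+2}\e_k^{-2}\ge400\cdot4^{k+2}$, we have for $k\ge1$
\begin{equation}\label{eps}
\sum_{i\ge k}\e_i\le2\e_k,\qquad 120\cdot4^k\e_k^{-2}\e_{k+1}\le2^{-k},\qquad 300L_k\e_{k+1}<\frac{4^{-k}}{L_k}.
\end{equation}
Let $\theta_j(t)=(\max\{t/\e_j-1,0\})^2$. This function is convex and nondecreasing, and its derivative is $2\e_j^{-2}$-Lipschitz. In particular,
\begin{equation}\label{taylor}
\theta_j(t+d)\le\theta_j(t)+\theta_j'(t)d+\e_j^{-2}d^2 .
\end{equation}

\medskip\noindent\emph{Step 1. The tree.} Given a finite sequence $\tau=(n_1,\dots,n_k)$ in $\N$, possibly empty, put $f_j=\varphi_{n_j}$ and $y_j=u_{n_j}$ for $1\le j\le k$. Put also $G_j=E_{n_{j+1}}$ for $0\le j<k$, and $G_k=X$. For $f\in X^*$ define
\begin{align*}
t_j^\tau(f)&=2^j\big(|f|-f(y_j)\big)+\|f-f_j\|_{G_j}\qquad(1\le j\le k),\\
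c_\tau(f)&=|f|+\|f\|_{G_0}^2+\sum_{j=1}^k\theta_j\big(t_j^\tau(f)\big).
\end{align*}
These functions are nonnegative and weak*-lower semicontinuous, and $t_j^\tau$ is $2^{j+2}$-Lipschitz. Let $c_\tau^n$ be defined as $c_\tau$, but with $G_k=E_n$ in place of $G_k=X$. It is again weak*-lower semicontinuous, and
\begin{equation}\label{mono}
c_\tau^n\uparrow c_\tau \text{ pointwise as } n\to\infty,\qquad c_\tau^n\le c_\sigma\ \text{ if $\sigma$ extends $\tau\cat n$}.
\end{equation}
(Every sequence counts as an extension of itself.)

For $1\le j<k$ set $\mu_j=\theta_j'(t_j^\tau(f_{j+1}))$, $\lambda_j=2^j\mu_j$ and
$$W_j=1+\sum_{i=1}^j\lambda_i,\qquad a_j=\frac1{W_j}\sum_{i=1}^j\lambda_iy_i,\qquad R_j=20+\sum_{i=1}^j\mu_i .$$
These quantities depend only on $n_1,\dots,n_{j+1}$. We call $\tau$ \emph{admissible} if it is empty, or if $\|f_1\|\le4$ and, for $1\le j<k$,
\begin{itemize}
\item[(A1)] $\|f_{j+1}-f_j\|\le7\e_j$;
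\item[(A2)] $\|f_{j+1}-f_j\|_{G_j}\ge\|f_{j+1}-f_j\|-\e_{j+1}$;
\item[(A3)] $W_j\|y_{j+1}-a_j\|\le R_j$.
\end{itemize}
In that case $\|f_j\|\le5$ for all $j$, and all initial segments of $\tau$ are admissible.

Suppose that $\tau$ is admissible, $\|x\|\le3$ and $f(x)\ge c_\tau(f)$. If $k=0$ then $\|f\|\le3$. If $k\ge1$ and $r=\|f-f_k\|/\e_k$, then $t_k^\tau(f)\ge r\e_k$, whence
$$(\max\{r-1,0\})^2\le 3\|f\|\le15+3r/20.$$
This forces $r\le6$. Using (A1) we obtain
\begin{equation}\label{conf}
\|f\|\le6,\qquad \|f-f_k\|\le6\e_k,\qquad\|f-f_j\|\le14\e_j\quad(1\le j\le k),
\end{equation}
where only the first inequality is meant when $k=0$.

\medskip\noindent\emph{Step 2. The norm.} Put
$$\Phi_\tau(x)=\sup_{f\in X^*}\big(f(x)-c_\tau(f)\big),\qquad \Phi=\sup_{\tau\text{ admissible}}\Phi_\tau,$$
and $U=\{x\in X:\Phi(x)\le1/4\}$. The function $\Phi$ is convex, $\Phi(0)=0$, and
$$\Phi(x)\ge\Phi_\emptyset(x)\ge\sup_{r\ge0}\,(r\|x\|-r-r^2)=\tfrac14(\max\{\|x\|-1,0\})^2.$$
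So $\Phi\ge0$ and $U\subset2B_X$. By (\ref{conf}), on $3B_X$ only functionals with $\|f\|\le6$ are needed to compute $\Phi$, which is therefore $6$-Lipschitz there. Thus $U$ is a closed, bounded, convex neighbourhood of $0$, and $\Phi=1/4$ on $\partial U$.

The new norm is the one with unit ball $U\cap(-U)$. Since $D$ is symmetric, it is enough to prove the following assertion:
\begin{itemize}
\item[$(*)$] for each $x\in\partial U$ there is $f\in X^*$ that attains its supremum on $D$ and satisfies $f(x)=\sup_Uf>0$.
\end{itemize}
From now on $x\in\partial U$ is fixed.

\medskip\noindent\emph{Step 3. Approximate multipliers.} Let $\tau$ be admissible of length $k\ge0$. Let $\|f\|\le6$ and $s>0$ be such that
\begin{equation}\label{almost}
\delta:=\Phi_\tau(x)-\big(f(x)-c_\tau(f)\big)<L_ks^2\quad\text{and}\quad 2L_ks\le1 .
\end{equation}
Put $m_j=\theta_j'(t_j^\tau(f))$, $\ell_j=2^jm_j$ and $w=1+\sum_{j=1}^k\ell_j$. We claim that there are $y\in D$ and $v_j\in B_{G_j}$, $0\le j\le k$, such that
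\begin{equation}\label{peak}
|f|-f(y)\le2L_ks^2,
\end{equation}
\begin{equation}\label{mult}
\Big\|wy-x-\sum_{j=1}^k\ell_jy_j-12v_0-\sum_{j=1}^km_jv_j\Big\|\le2L_ks .
\end{equation}
Indeed, for $h\in sB_{X^*}$, the definition of $\delta$ and (\ref{taylor}) give
\begin{align*}
h(x)-\delta&\le c_\tau(f+h)-c_\tau(f)\\
&\le w\big(|f+h|-|f|\big)-\sum_{j=1}^k\ell_jh(y_j)+12\|h\|_{G_0}+\sum_{j=1}^km_j\|h\|_{G_j}+L_ks^2 .
\end{align*}
Denote by $\xi(y,v)$ the vector inside the norm in (\ref{mult}), and let
$$F\big(h,(y,v)\big)=h\big(\xi(y,v)\big)-w\big(|f|-f(y)\big).$$
The preceding inequality says that $\sup_{(y,v)}F(h,(y,v))\ge-\delta-L_ks^2$ for every $h$ in the weak*-compact set $sB_{X^*}$. By the minimax theorem and (\ref{almost}), some $(y,v)$ satisfies
$$s\|\xi(y,v)\|+w\big(|f|-f(y)\big)=-\min_hF\big(h,(y,v)\big)<2L_ks^2 .$$
As $w\ge1$, the claim follows.

Assume, in addition, that $k\ge1$, that $\tau'=\tau\cat n$ satisfies (A1) and (A2) for $j=k$, and that $\|f-f_{k+1}\|\le\e_{k+1}$. For $j<k$ we have $t_j^\tau=t_j^{\tau'}$ and $\|f-f_{j+1}\|\le14\e_{j+1}$. Using this, and (A2) for $j=k$, we get
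$$|t_j^\tau(f)-t_j^{\tau'}(f_{j+1})|\le15\cdot2^{j+2}\e_{j+1}\qquad(1\le j\le k).$$
By (\ref{eps}), the numbers $\mu_j,\lambda_j$ associated with $\tau'$ therefore satisfy
\begin{equation}\label{close}
|m_j-\mu_j|\le|\ell_j-\lambda_j|\le2^{-j}\qquad(1\le j\le k).
\end{equation}
In particular $|w-W_k|\le1$. From (\ref{mult}) we get $\|wy-\sum\ell_jy_j\|\le16+\sum m_j$, and then (\ref{close}) yields
\begin{equation}\label{region}
W_k\|y-a_k\|\le19+\sum_{j=1}^k\mu_j=R_k-1 .
\end{equation}

\medskip\noindent\emph{Step 4. If $\tau$ is admissible and $\Phi_\tau(x)>0$, then $\Phi_{\tau\cat n}(x)\ge\Phi_\tau(x)$ for some admissible $\tau\cat n$.} Let $k$ be the length of $\tau$. By (\ref{conf}) and weak*-compactness, the supremum defining $\Phi_\tau(x)$ is attained at some $f$, which satisfies (\ref{conf}). Step 3 applies with $\delta=0$ and arbitrarily small $s$. So we can fix $y\in D$ as in Step 3 with $2^{k+1}(|f|-f(y))<\e_{k+1}$.

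Let $n$ run through a sequence tending to infinity along which $(\varphi_n,u_n)\to(f,y)$. For large $n$ in this sequence,
$$\|f-\varphi_n\|\le\e_{k+1},\qquad t_{k+1}^{\tau\cat n}(f)<\e_{k+1},\qquad(w+1)\|y-u_n\|\le1 .$$
If $k=0$, then $\|f\|\le3$, so $\|\varphi_n\|\le4$ for large $n$. If $k\ge1$, then (A1) and (A2) hold for $j=k$ and large $n$, because both $\|\varphi_n-f_k\|$ and $\|\varphi_n-f_k\|_{E_n}$ tend to $\|f-f_k\|\le6\e_k$. Now (\ref{region}) and $W_k\le w+1$ give (A3) for $j=k$.

In either case $\tau\cat n$ is admissible for some $n$ as above. Its last penalty vanishes at $f$, so $c_{\tau\cat n}(f)=c_\tau^n(f)\le c_\tau(f)$, as required.

\medskip\noindent\emph{Step 5. A maximizing branch.} For admissible $\tau$, let $\Psi_\tau$ be the supremum of $\Phi_\sigma(x)$ over the admissible extensions $\sigma$ of $\tau$. Thus $\Psi_\tau\le\Psi_\emptyset=1/4$. Let us show that if $\Psi_\tau=1/4$, then $\Psi_{\tau\cat n}=1/4$ for some admissible $\tau\cat n$.

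Choose admissible extensions $\sigma_i$ of $\tau$ and functionals $h_i$ with
$$0<h_i(x)-c_{\sigma_i}(h_i)\longrightarrow1/4.$$
By (\ref{conf}), $\|h_i\|\le6$. If infinitely many $\sigma_i$ extend the same $\tau\cat n$, we are done. Otherwise, by Step 4, it suffices to check that $\Phi_\tau(x)\ge1/4$. This is clear if $\sigma_i=\tau$ infinitely often. In the remaining case we may assume that $\sigma_i$ extends $\tau\cat p_i$, with $p_i\to\infty$, and that $h_i\to h$ weak*. For every $n$, (\ref{mono}) gives
$$c_\tau^n(h)\le\liminf_ic_\tau^n(h_i)\le\liminf_ic_{\sigma_i}(h_i)=h(x)-1/4.$$
Letting $n\to\infty$ we get $h(x)-c_\tau(h)\ge1/4$, as desired.

Consequently there is an infinite sequence $(n_j)$ whose initial segments $\tau_k=(n_1,\dots,n_k)$ are admissible and satisfy $\Psi_{\tau_k}=1/4$. In what follows $f_j,y_j,\mu_j,\lambda_j,W_j,a_j,R_j$ refer to this sequence. By (A1), $(f_k)$ converges in norm to some $f_\infty$.

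For each $k\ge1$ pick an admissible extension $\sigma_k$ of $\tau_k$ and $g_k\in X^*$ with
\begin{equation}\label{gk}
g_k(x)-c_{\sigma_k}(g_k)>1/4-\e_k .
\end{equation}
By (\ref{conf}), $\|g_k\|\le6$ and $\|g_k-f_k\|\le14\e_k$, so $g_k\to f_\infty$. For $x'\in U$ we have $g_k(x')-c_{\sigma_k}(g_k)\le1/4$, and so $g_k(x')\le g_k(x)+\e_k$. Also $g_k(x)>1/4-\e_k$. Hence $f_\infty(x)=\sup_Uf_\infty>0$.

\medskip\noindent\emph{Step 6. The functional $f_\infty$ attains its supremum on $D$.} Fix $k\ge1$. We first check that $f_{k+1}$ almost attains $\Phi_{\tau_k}(x)$. On $6B_{X^*}$ one has $0\le t_j^{\tau_k}\le2^{j+5}$, and on $[0,2^{j+5}]$ one has $\theta_j'\le2^{j+6}\e_j^{-2}$. It follows that $c_{\tau_k}^{n_{k+1}}$ is $16L_k$-Lipschitz on $6B_{X^*}$ and, by (A2), that
$$c_{\tau_k}(f_{k+1})\le c_{\tau_k}^{n_{k+1}}(f_{k+1})+2L_k\e_{k+1}.$$
Now use (\ref{gk}) for $g_{k+1}$, together with $\|g_{k+1}-f_{k+1}\|\le14\e_{k+1}$ and $c_{\tau_k}^{n_{k+1}}\le c_{\sigma_{k+1}}$:
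$$f_{k+1}(x)-c_{\tau_k}(f_{k+1})\ge\tfrac14-(43+226L_k)\e_{k+1}\ge\Phi_{\tau_k}(x)-300L_k\e_{k+1}.$$
By (\ref{eps}), all of Step 3 applies to $\tau=\tau_k$, $\tau'=\tau_{k+1}$, $f=f_{k+1}$ and $s=2^{-k}/L_k$. Call $z_k\in D$ the point $y$ so obtained, and $w_k$ the corresponding number $w$. By (\ref{peak}), $|f_{k+1}|-f_{k+1}(z_k)\to0$, and hence $f_\infty(z_k)\to|f_\infty|$. As $D$ is closed, it only remains to find a norm convergent subsequence of $(z_k)$.

Suppose first that $\sum\lambda_j<\infty$, and put $b_j=\lambda_j+2^{-j}$. By (\ref{close}), the multipliers obtained at any stage $k$ satisfy $0\le m_j\le\ell_j\le b_j$. So (\ref{mult}) shows that $w_kz_k$ lies within distance $2^{1-k}+b_k$ of the norm compact set
$$x+12B_{E_{n_1}}+\sum_{j=1}^\infty b_j\big([0,1]\,y_j+B_{E_{n_{j+1}}}\big).$$
Since $b_k\to0$ and $1\le w_k\le1+\sum b_j$, the sequence $(z_k)$ has a convergent subsequence.

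Suppose now that $\sum\lambda_j=\infty$. Then $W_k\to\infty$, and (\ref{region}) gives
$$\|z_k-a_k\|\le\frac{R_k}{W_k}=\frac{20+\sum_{j\le k}2^{-j}\lambda_j}{1+\sum_{j\le k}\lambda_j}\longrightarrow0 .$$
Moreover $W_{k+1}(a_{k+1}-a_k)=\lambda_{k+1}(y_{k+1}-a_k)$. Therefore, by (A3),
$$\sum_{k\ge1}\|a_{k+1}-a_k\|\le\sum_{k\ge1}R_k\Big(\frac1{W_k}-\frac1{W_{k+1}}\Big)=\frac{20}{W_1}+\sum_{j\ge1}\frac{\mu_j}{W_j}\le21,$$
because $\mu_j=2^{-j}\lambda_j\le2^{-j}W_j$. Thus $(a_k)$ converges, and so does $(z_k)$. This proves $(*)$.
\end{proof}

For $\mathcal L_\infty$-spaces, Theorem \ref{main} turns the example of \cite{cp2} into a general rule.

\begin{coro} Let $Y$ and $Z$ in {\rm(\ref{sex})} be separable isomorphically polyhedral $\mathcal L_\infty$-spaces. Then $X$ is an isomorphically polyhedral $\mathcal L_\infty$-space. If $Z$ is infinite dimensional and $q$ is strictly singular, then $X$ is not isomorphic to a Lindenstrauss space.
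\end{coro}
\begin{proof} Only the last assertion needs a comment. Since $Z$ contains $c_0$, the surjection $q$ is not weakly compact, so $X$ fails $(V)$.
\end{proof}

In Theorem \ref{main} the space $Y$ can be, for instance, any isometric predual of $\ell_1$. Some of these, such as Alspach's space \cite{alspach}, do not embed into any $C(\alpha)$ with $\alpha$ countable, and so are not covered by \cite{cs}.

\section{An $\mathcal L_\infty$-subspace of $C(\omega^\omega)$ that is not Lindenstrauss}

We finish with an explicit twisted sum that lies inside $C(\omega^\omega)$. It combines the pull-back argument of \cite{ccky,cp2} with the classical device of splitting limit points to prevent the existence of small projections (see Ditor \cite{ditor}).

\begin{prop}\label{example} The space $C(\omega^\omega)$ contains an $\mathcal L_\infty$-space $\Omega$ that fails property $(V)$. In particular, $\Omega$ is isomorphically polyhedral and is not isomorphic to a Lindenstrauss space.
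\end{prop}
\begin{proof} Let $K\subset\{-1,0,1\}^\N$ consist of $0$ and the sequences $t\neq0$ with $|\supp t|\le\min\supp t$. This is a countable compact space whose $\omega$-th derived set is $\{0\}$, so it is homeomorphic to $[0,\omega^\omega]$. Let $e_n$ denote the unit vectors. Let $\Omega$ be the closed subspace of those $f\in C(K)$ such that
$$f(t+e_n)-f(t-e_n)=f(e_n)-f(-e_n)$$
whenever $t$ and $t+e_n$ belong to $K$ and $\supp t\subset[1,n)$. As $\pm e_n\to0$ in $K$, the formula $qf=(f(e_n)-f(-e_n))_n$ defines an operator $q:\Omega\to c_0$.

Given $z\in c_0$ supported in $[1,m]$, put $f(t)=t_jz_j/2$, where $j$ is the largest element of $[1,m]\cap\supp t$, and put $f(t)=0$ if that set is empty. Then $f$ depends on the first $m$ coordinates only, $f\in\Omega$, $qf=z$ and $\|f\|\le\|z\|$. So $q$ is onto. Its kernel is a closed unital subalgebra of $C(K)$, hence isometric to some $C(K_0)$. The exact sequence
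$$
\begin{CD}
0 @>>> C(K_0) @>>> \Omega @>q>> c_0 @>>> 0
\end{CD}
$$
shows that $\Omega$ is an $\mathcal L_\infty$-space and that $q$ is not weakly compact.

Assume that $(f_i)\subset\Omega$ is equivalent to the unit vector basis of $c_0$ and that $\|qf_i\|\ge c>0$ for all $i$. Since $(qf_i)$ is weakly null, there are $n_i\to\infty$ with $|(qf_i)_{n_i}|\ge c$. Fix $N$. Starting from $t^0=0$, we choose $i_1<\dots<i_N$ and $t^1,\dots,t^N\in K$ as follows.

Take $i_j$ so large that $n_{i_j}\ge N$ and $\supp t^{j-1}\subset[1,n_{i_j})$. If $j>1$, require also that
$$|f_{i_{j-1}}(t)-f_{i_{j-1}}(t^{j-1})|\le c/4$$
for every $t\in K$ that agrees with $t^{j-1}$ on $[1,n_{i_j})$; this is possible by continuity. The two points $t^{j-1}\pm e_{n_{i_j}}$ belong to $K$, and the values of $f_{i_j}$ at them differ by at least $c$. Let $t^j$ be one of them with $|f_{i_j}(t^j)|\ge c/2$.

At the end, $\sum_{j\le N}|f_{i_j}(t^N)|\ge Nc/4$. This is impossible for large $N$, because $\sup_{t\in K}\sum_i|f_i(t)|<\infty$. Hence $q$ is not an isomorphism on any copy of $c_0$, and $\Omega$ fails $(V)$.
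\end{proof}

An infinite dimensional separable $C(K)$-space is either isomorphic to $c_0$ or contains a copy of $C(\omega^\omega)$ \cite{besspel}. On the other hand, the infinite dimensional $\mathcal L_\infty$-subspaces of $c_0$ are isomorphic to $c_0$ \cite{jz1}. Therefore, an infinite dimensional separable $C(K)$-space contains an isomorphically polyhedral $\mathcal L_\infty$-space that is not isomorphically Lindenstrauss if and only if it is not isomorphic to $c_0$.

\end{document}
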